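\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf A uniqueness theorem for conformally invariant equations\\ with log-concave curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an integrable log-concave function on $\mr^n$, $n\geq2$, which is even or, more generally, invariant under a group of orthogonal maps with no common fixed vector other than zero. We prove that
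$$(-\Delta)^{n/2}u=K(x)e^{nu}\quad\mathrm{on}\;\mr^n$$
has exactly one normal solution for each positive total curvature below that of the round sphere, and none for any other value. Neither radial symmetry nor smoothness of $K$ is assumed. As a consequence, a metric of constant Q-curvature on $\mr^n$ is determined by its volume and its polynomial part whenever the latter is concave, coercive and symmetric. Uniqueness fails under the weaker condition $x\cdot\nabla K\leq0$. The proof rests on a hidden convexity of the associated particle system, which comes from the Gaussian (B) inequality.
\end{abstract}

\section{Introduction}
Entire solutions of $-\Delta u=Ke^{2u}$ with $x\cdot\nabla K\leq0$ appear as blow-up profiles in the work of Borer, Galimberti and Struwe \cite{BGS} on prescribed Gaussian curvature. Struwe \cite{Struwe20} excluded them for $K=1+(Ax,x)$ with $A$ negative definite, and Li \cite{Li} extended this Liouville theorem as follows.

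\begin{theorem}\label{thm:Li}(Theorem 1.3 in \cite{Li})
Let $K\in C^\infty(\mr^2)$ satisfy $x\cdot\nabla K\leq0$. Assume that, for some $d\geq2$ and all large $|x|$, the ratio $|K(x)|/|x|^d$ is bounded, and is bounded away from zero on a cone. Then $-\Delta u=Ke^{2u}$ has no smooth solution with $u\leq C$ and $Ke^{2u}\in L^1(\mr^2)$.
\end{theorem}

Here the Pohozaev identity keeps the total curvature below $4\pi$, while the growth of $|K|$ forces it to be at least $4\pi$. If $K$ decays instead, the second constraint disappears, and the Liouville problem becomes a problem of classification: how many solutions have a given total curvature? Our main result answers this for a large class of non-radial functions. In the plane it reads as follows.

\begin{theorem}\label{thm:plane}
Let $K\in C^\infty(\mr^2)$ be positive, even and integrable, with $\log K$ concave. For each $\Lambda\in(0,4\pi)$ there is exactly one solution $u\in C^\infty(\mr^2)$ of
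$$-\Delta u=K(x)e^{2u}\quad\mathrm{on}\;\mr^2,\qquad u\leq C,\qquad\int_{\mr^2}Ke^{2u}\ud x=\Lambda.$$
For other values of $\Lambda$ there is none.
\end{theorem}

For constant $K$, the classification is due to Chen and Li \cite{CL91} in the plane, and to Lin \cite{Lin} and Wei and Xu \cite{WX} in higher dimensions. For non-constant $K$, existence has been studied extensively, see for instance \cite{Mc,Ki,WY,HM15}, but much less is known about uniqueness. If $K$ is radial and decreasing, the planar problem can be reduced to an ODE by moving planes \cite{CK}. For the standard Gaussian in the plane, Campos and Dolbeault \cite{CD} derived an Onofri-type inequality from the minimality of the solution. On bounded planar domains, Suzuki \cite{Su} and Bartolucci and Lin \cite{BL} proved uniqueness by means of Bol's inequality. That method requires $\log K$ to be subharmonic, which is the opposite sign to ours.

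Outside dimension two, Ahrend and Lenzmann \cite{AL} proved a uniqueness theorem for even decreasing $K$ on the line. Very recently, Li, Li, Wei and Yang \cite{LLWY} studied uniqueness and symmetry breaking for singular Q-curvature equations. Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY} proved a rigidity theorem on $\ms^n$, which corresponds to $K=(1+|x|^2)^l$. All these results on $\mr^n$ concern radial $K$. To our knowledge, Theorem \ref{thm:plane} is new even though it only involves Gaussian curvature.

We now turn to the general statement. Let $n\geq2$ and $\Lambda_n=(n-1)!|\ms^n|$. A function $u\in L^\infty_{loc}(\mr^n)$ is a \emph{normal solution} of
\begin{equation}\label{equ:main}
(-\Delta)^{n/2}u=K(x)e^{nu}\quad\mathrm{on}\;\mr^n
\end{equation}
if $Ke^{nu}\in L^1(\mr^n)$ and, for some constant $c$,
\begin{equation}\label{equ:normal}
u(x)=\frac{2}{\Lambda_n}\int_{\mr^n}\log\frac{|y|}{|x-y|}K(y)e^{nu(y)}\ud y+c.
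\end{equation}
Its normalized total curvature is $\alpha=\frac2{\Lambda_n}\int Ke^{nu}\ud x$, so that the round sphere has $\alpha=2$. Our assumption on $K$ is the following.

\medskip\noindent
$\mathbf{(LC)}$ The function $K:\mr^n\to[0,\infty)$ is log-concave and $0<\int K\ud x<\infty$. Moreover, $K$ is invariant under a closed subgroup $G\subset O(n)$ which fixes no non-zero vector.
\medskip

The choice $G=\{\pm I\}$ covers all even integrable log-concave functions. Other examples are the indicator functions of regular simplices.

\begin{theorem}\label{thm:general}
Let $n\geq2$ and let $K$ satisfy $\mathbf{(LC)}$. Then \eqref{equ:main} has exactly one normal solution $u$ for each $\alpha\in(0,2)$, and no normal solution with $\alpha\notin(0,2)$. The solution is $G$-invariant and minimizes the associated energy: if $\mu$ is the probability measure proportional to $Ke^{nu}\ud x$, then
\begin{equation}\label{equ:onofri}
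\log\int e^{nw}\ud\mu\leq n\int w\ud\mu+\frac{n}{\alpha\Lambda_n}\int_{\mr^n}|(-\Delta)^{n/4}w|^2\ud x\quad\text{for all }w\in C_c^\infty(\mr^n).
\end{equation}
\end{theorem}

The theorem also applies to constant Q-curvature. Let $n\geq4$ be even. By \cite{Lin,Ma}, every solution of
\begin{equation}\label{equ:constant}
(-\Delta)^{n/2}u=(n-1)!\,e^{nu}\quad\mathrm{on}\;\mr^n,\qquad V=\int_{\mr^n}e^{nu}\ud x<\infty,
\end{equation}
has the form
$$u(x)=\frac2{|\ms^n|}\int_{\mr^n}\log\frac{|y|}{|x-y|}e^{nu(y)}\ud y+p(x)+c,$$
where $p$ is a polynomial of degree at most $n-2$, bounded above, with $p(0)=0$. We call $p$ the polynomial part of $u$. Solutions with prescribed $p$ and $V$ were constructed by Wei and Ye \cite{WY} and by Hyder and Martinazzi \cite{HM15}.

\begin{corollary}\label{cor:constant}
Let $p$ be a concave polynomial of degree at most $n-2$ with $p(0)=0$ and $p(x)\to-\infty$ as $|x|\to\infty$. Assume that some translate of $p$ is invariant under a group $G$ as in $\mathbf{(LC)}$. Then \eqref{equ:constant} has exactly one solution with polynomial part $p$ if $0<V<|\ms^n|$, and none if $V\geq|\ms^n|$.
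\end{corollary}

A differentiable function with $\mathbf{(LC)}$ satisfies $x\cdot\nabla K\leq0$. This monotonicity alone does not give uniqueness.

\begin{theorem}\label{thm:example}
Let $n\geq2$. For each sufficiently small $\alpha>0$ there is a smooth, positive, integrable radial function $K$ with $x\cdot\nabla K\leq0$ for which \eqref{equ:main} has at least two normal solutions with normalized total curvature $\alpha$.
\end{theorem}

\begin{remark}
We do not know whether the group $G$ can be dropped from $\mathbf{(LC)}$. Our method also needs $K\geq0$. In particular, it does not settle the uniqueness question of Hyder and Martinazzi \cite{HM} for $K=1-|x|^p$.
\end{remark}

The proof uses neither a maximum principle nor an ODE. Normal solutions are the critical points of a free energy, which is the mean field limit of $N$ particles with logarithmic attraction \cite{CLMP,Ki}. We write the interaction of each pair as a mixture of Gaussians and integrate out the positions. By the (B) inequality of Cordero-Erausquelin, Fradelizi and Maurey \cite{CFM}, the result is log-concave in the logarithms of the Gaussian parameters. Gaussian mixtures were combined with this inequality by Eskenazis, Nayar and Tkocz \cite{ENT} for a different purpose. The new step is to transfer this convexity to the mean field limit, where it shows that every critical point is a global minimizer. For this we use arguments of the type of the HWI inequality of Otto and Villani \cite{OV}.

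\section{Crucial Lemmas}
Throughout this section $K$ satisfies $\mathbf{(LC)}$. The letters $C,c$ denote positive constants that may vary. Like every integrable log-concave function, $K$ satisfies $K\leq Ce^{-c|x|}$. Averaging over $G$ shows that every non-empty $G$-invariant convex set contains the origin. Hence $K$ is non-increasing along the rays from the origin, and positive near the origin.

Let $\varphi_j$ be the centered Gaussian density with covariance $I/j$, and put
\begin{equation}\label{equ:Kj}
K_j=(K*\varphi_j)\,e^{-|x|^2/j}.
\end{equation}
These functions are smooth and positive. By Pr\'ekopa's theorem they satisfy $\mathbf{(LC)}$ and $-\nabla^2\log K_j\geq\frac2jI$. Moreover $K_j\to K$ almost everywhere, $K_j\leq Ce^{-c|x|}$ uniformly in $j$, and $|\nabla K_j|\leq C_je^{-c|x|}$.

For $\ve\geq0$ and $\gamma>0$ we set $k_\ve(x)=\log(\ve+|x|^2)$ and
$$\F_\ve(g)=\int g\log\frac gK\ud x+\frac\gamma2\iint k_\ve(x-y)g(x)g(y)\ud x\ud y.$$
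We write $k=k_0$, $\F=\F_0$ and $U_g=k*g$. A probability density is called \emph{admissible} if it has the form $g=Ke^{-\Psi}$ with $|\Psi|\leq C\log(2+|x|)$. Such a density is bounded and decays exponentially. Therefore $U_g\in C^1$, $\nabla U_g$ is bounded, and $U_g=\log(1+|x|^2)+O(1)$.

\begin{lemma}\label{lem:reduction}
Let $\alpha>0$ and $\gamma=n\alpha/2$. The map $u\mapsto f=Ke^{nu}/\int Ke^{nu}$ is a bijection from the normal solutions with normalized total curvature $\alpha$ onto the admissible solutions of
\begin{equation}\label{equ:mf}
f=\frac{Ke^{-\gamma U_f}}{\int Ke^{-\gamma U_f}\ud x}.
\end{equation}
If such a solution exists, then $\alpha<2$.
\end{lemma}
\begin{proof}
Let $u$ be a normal solution. Since $|y|\leq(1+|x|)\max\{1,|x-y|\}$, equation \eqref{equ:normal} gives
$$nu(x)\leq C+2\gamma\log(1+|x|)+2\gamma I(x),\qquad I(x)=\int_{B_1(x)}\log\frac1{|x-y|}f(y)\ud y.$$
We argue as in \cite{BM}. For large $|x_0|$ we have $\int_{B_2(x_0)}f\leq\frac1{4\gamma}$, and Jensen's inequality yields $\int_{B_1(x_0)}e^{4\gamma I}\leq C$. The decay of $K$ then gives $\|f\|_{L^2(B_1(x_0))}\leq C$, so that $I(x_0)\leq C$. Thus $f$ is bounded and decays exponentially, and \eqref{equ:normal} becomes $nu=-\gamma U_f+\mathrm{const}$. Hence $f$ is admissible and solves \eqref{equ:mf}. Conversely, given $f$, this formula defines a normal solution, and the constant is determined by $\alpha$.

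The last assertion is the Pohozaev obstruction used in \cite{Li}. Whenever $\{K>s\}$, $s>0$, has positive measure, it is a bounded convex set with the origin in its interior. So the integral of $\operatorname{div}(xe^{-\gamma U_f})$ over it is positive. Integrating in $s$, we obtain
$$0<\int(n-\gamma\,x\cdot\nabla U_f)f\ud x=n-\gamma\iint\frac{2x\cdot(x-y)}{|x-y|^2}f(x)f(y)\ud x\ud y=n-\gamma,$$
where the last step follows by exchanging $x$ and $y$.
\end{proof}

Next we introduce the particle system. Fix $N\geq2$ and write $X=(x_1,\dots,x_N)\in(\mr^n)^N$. The letter $a$ runs over the set $\mathcal P$ of pairs $(i,j)$ with $i<j$, and $d_a(X)=|x_i-x_j|^2$. For $\tau\in\mr^{\mathcal P}$ we put $t_a=e^{\tau_a}$ and
$$\pi_\tau(X)=\frac1{Z(\tau)}\exp\Big(-\sum_at_ad_a(X)\Big)\prod_iK(x_i),$$
where $Z(\tau)$ makes $\pi_\tau$ a probability density.

We use the following result of \cite[Lemma 2]{CFM}. Let $e^{-\psi}$ be a smooth probability density on a Euclidean space with $\nabla^2\psi\geq I$, and let $\phi\in H^1(e^{-\psi})$ satisfy $\int\nabla\phi\,e^{-\psi}=0$. Then
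\begin{equation}\label{equ:CFM}
\operatorname{Var}(\phi)\leq\frac12\int|\nabla\phi|^2e^{-\psi}.
\end{equation}
The first part of the next lemma is a form of the (B) inequality, and we follow the argument of \cite{CFM}. See \cite{BC} for the use of general symmetry groups in such estimates.

\begin{lemma}\label{lem:B}
The function $\log Z$ is concave on $\mr^{\mathcal P}$. Moreover, if $\phi=\sum_as_at_ad_a$ with $|s_a|\leq1$, then
\begin{equation}\label{equ:laplace}
\log\int e^{\lambda\phi}\pi_\tau\ud X\leq\lambda\int\phi\,\pi_\tau\ud X+nN\lambda^2\qquad\text{for }0<\lambda\leq\tfrac12.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating twice in the direction $s\in\mr^{\mathcal P}$, we see that concavity is equivalent to
\begin{equation}\label{equ:variance}
\operatorname{Var}_{\pi_\tau}\Big(\sum_as_at_ad_a\Big)\leq\sum_as_a^2t_a\int d_a\,\pi_\tau\ud X\qquad\text{for all }s,\tau.
\end{equation}
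Concavity is preserved under pointwise limits, so it suffices to prove \eqref{equ:variance} for the weights \eqref{equ:Kj}. For them $-\nabla^2\log\pi_\tau\geq B>0$, where
$$\langle BY,Y\rangle=2\sum_at_ad_a(Y)+\frac2j|Y|^2.$$
The density $\pi_\tau$ is invariant under the diagonal action of $G$. So each $\int x_i\pi_\tau\ud X$ is fixed by $G$, and therefore vanishes. The gradient of $\phi=\sum s_at_ad_a$ is linear in $X$, hence it has mean zero. By the Cauchy--Schwarz inequality,
$$\langle\nabla\phi(X),Y\rangle^2\leq4\sum_as_a^2t_ad_a(X)\sum_at_ad_a(Y)\leq2\sum_as_a^2t_ad_a(X)\,\langle BY,Y\rangle.$$
Thus $\langle B^{-1}\nabla\phi,\nabla\phi\rangle\leq2\sum s_a^2t_ad_a$. Now \eqref{equ:CFM}, applied in the variable $B^{1/2}X$, gives \eqref{equ:variance}.

We return to the given $K$. For $r>0$, a change of variables shows that
$$r^{nN/2}Z\big((\tau_a+\log r)_a\big)=\int\exp\Big(-\sum_at_ad_a\Big)\prod_iK(x_i/\sqrt r)\ud X.$$
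The right side is non-decreasing in $r$. Differentiating at $r=1$, we get
\begin{equation}\label{equ:virial}
\sum_at_a\int d_a\,\pi_\tau\ud X\leq\frac{nN}2.
\end{equation}
The second derivative in $\lambda$ of the left side of \eqref{equ:laplace} is $\operatorname{Var}_{\pi_{\tau'}}(\phi)$, where $t_a'=t_a(1-\lambda s_a)$. We have $\phi=\sum s_a't_a'd_a$ with $|s_a'|\leq2$. By \eqref{equ:variance} and \eqref{equ:virial} at $\tau'$, this variance is at most $2nN$. Integrating twice proves \eqref{equ:laplace}.
\end{proof}

The following lemma is the heart of the paper. It says that an approximate critical point of $\F_\ve$ is an approximate global minimizer.

\begin{lemma}\label{lem:key}
Let $\gamma,\ve>0$ and assume that $K=0$ outside $\overline{B_R}$. Let $f=Ke^{-\Phi}$ and $g=Ke^{-\Psi}$ be probability densities, with $\Phi\in C^1(\overline{B_R})$ and $\Psi$ bounded. Put
$$\eta=\int|\nabla\Phi-\gamma\nabla k_\ve*f|\,f\ud x,\qquad L=\log\Big(1+\frac{4R^2}\ve\Big).$$
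Then, for $0<\lambda\leq\frac12$,
\begin{equation}\label{equ:key}
\F_\ve(f)-\F_\ve(g)\leq2R\eta\Big(1+\frac L\lambda\Big)+nL\lambda.
\end{equation}
If in addition $Ke^{\kappa|x|^2/2}$ is log-concave for some $\kappa>0$, then for every $A\in G$ and every $1$-Lipschitz function $\zeta$,
\begin{equation}\label{equ:keysym}
\int(\zeta-\zeta\circ A)f\ud x\leq\frac{2R\eta}\lambda+\frac{2\lambda}\kappa.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: lifting to $N$ particles.}
Let $\beta=\gamma/(N-1)$ and $q_a=\ve+d_a$. On $\overline{B_R}^N$ we have $\ve\leq q_a\leq\ve e^L$. The function $p(s)=\Gamma(\beta)^{-1}\exp(\beta s-e^s)$ is a probability density on $\mr$. Define
$$w(X,\tau)=\prod_iK(x_i)\prod_aq_a^{-\beta}\,p(\tau_a+\log q_a).$$
Since $q_a^{-\beta}p(\tau_a+\log q_a)=\Gamma(\beta)^{-1}\exp(\beta\tau_a-t_aq_a)$, we have
$$w(X,\tau)=e^{-V(\tau)}\pi_\tau(X),\qquad V(\tau)=-\log Z(\tau)+\sum_a(\ve t_a-\beta\tau_a)+\mathrm{const}.$$
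By Lemma \ref{lem:B}, $V$ is convex. To $g$ we attach the probability density
$$\rho^g(X,\tau)=\prod_ig(x_i)\prod_ap(\tau_a+\log q_a)=\bar\rho^g(\tau)\,\rho^g_\tau(X),$$
where $\bar\rho^g$ is the marginal of $\tau$ and $\rho^g_\tau$ is the conditional density of $X$. We use the same notation for $f$.

The functions $\bar\rho^f$ and $\bar\rho^g$ are smooth and positive. Their logarithms, the function $V$, and the gradients of all three are bounded by a multiple of $\sum_a(1+|\tau_a|+t_a)$. This bound is integrable against $\bar\rho^f$ and $\bar\rho^g$, which justifies the computations below.

We have $\log(\rho^g/w)=\sum_i\log(g/K)(x_i)+\beta\sum_a\log q_a$, and $\beta|\mathcal P|=\gamma N/2$. Therefore
\begin{equation}\label{equ:chain}
N\F_\ve(g)=\iint\rho^g\log\frac{\rho^g}w\ud X\ud\tau=\mathcal G(g)+\mathcal H(g),
\end{equation}
where
$$\mathcal G(g)=\int(\log\bar\rho^g+V)\bar\rho^g\ud\tau,\qquad\mathcal H(g)=\int H(\rho^g_\tau|\pi_\tau)\,\bar\rho^g\ud\tau\geq0,$$
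and $H(\rho|\pi)=\int\rho\log(\rho/\pi)$ is the relative entropy.

\emph{Step 2: the positions.}
The density $\rho^f_\tau$ is proportional to $e^h\pi_\tau$, where
$$h(X)=-\sum_i\Phi(x_i)+\beta\sum_{i<j}k_\ve(x_i-x_j).$$
We use the Pr\'ekopa--Leindler inequality in the manner of \cite{BoL}. Let $X,Y\in\overline{B_R}^N$, $0<\theta<1$ and $X'=(1-\theta)X+\theta Y$. Then $|x_i-x_i'|\leq2R\theta$ for each $i$. Since $\pi_\tau$ is log-concave and $h$ is $C^1$,
$$\big(e^{\frac h{1-\theta}}\pi_\tau\big)(X)^{1-\theta}\,\pi_\tau(Y)^\theta\leq\pi_\tau(X')\exp\Big(h(X')+2R\theta\sum_i|\nabla_ih(X')|+o(\theta)\Big),$$
uniformly as $\theta\to0$. The Pr\'ekopa--Leindler inequality gives
$$(1-\theta)\log\int e^{\frac h{1-\theta}}\pi_\tau\ud X\leq\log\int e^{h+2R\theta\sum_i|\nabla_ih|}\pi_\tau\ud X+o(\theta).$$
The two sides agree at $\theta=0$. Comparing their derivatives there, we find
$$H(\rho^f_\tau|\pi_\tau)\leq2R\sum_i\int|\nabla_ih|\,\rho^f_\tau\ud X.$$
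Now integrate against $\bar\rho^f$. Under $\rho^f$ the points $x_i$ are independent with density $f$, and
$$\nabla_ih=-\nabla\Phi(x_i)+\frac\gamma{N-1}\sum_{j\neq i}\nabla k_\ve(x_i-x_j).$$
Since $|\nabla k_\ve|\leq\ve^{-1/2}$, the variance bound for an independent sum yields
\begin{equation}\label{equ:H}
\mathcal H(f)\leq2RN\eta_N,\qquad\eta_N=\eta+\frac\gamma{\sqrt{\ve(N-1)}}.
\end{equation}

\emph{Step 3: the Gaussian parameters.}
Order the set $\mathcal P$, and let $T$ be the Knothe map from $\bar\rho^f$ to $\bar\rho^g$. Thus $T_a$ depends only on the coordinates up to $a$. As a function of $\tau_a$, it is the increasing map from the conditional law of $\tau_a$ under $\bar\rho^f$, given the earlier coordinates, to the conditional law under $\bar\rho^g$, given their images. The map $T$ is smooth, and $\bar\rho^f=(\bar\rho^g\circ T)\prod_a\partial_aT_a$.

Given $X$, the variables $\tau_a$ are independent. Hence each of the conditional laws above is a mixture of the densities $p(\cdot+\log q)$ with $\ve\leq q\leq\ve e^L$. The corresponding quantiles of two such mixtures differ by at most $L$. This gives
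\begin{equation}\label{equ:knothe}
|T_a(\tau)-\tau_a|\leq L\qquad\text{for all }a,\tau.
\end{equation}
Using $\log s\leq s-1$ and the convexity of $V$, we obtain
\begin{align*}
\mathcal G(g)-\mathcal G(f)&=\int\Big(V\circ T-V-\sum_a\log\partial_aT_a\Big)\bar\rho^f\ud\tau\\
&\geq\sum_a\int\big((T_a-\tau_a)\partial_aV-\partial_a(T_a-\tau_a)\big)\bar\rho^f\ud\tau
=\sum_a\int(T_a-\tau_a)S_a\,\bar\rho^f\ud\tau,
\end{align*}
where $S_a=\partial_a(V+\log\bar\rho^f)$. The integration by parts is allowed because $T_a-\tau_a$ is bounded, $\partial_aT_a>0$, and $\bar\rho^f\to0$ as $\tau_a\to\pm\infty$.

Both $\partial_a\log w$ and $\partial_a\log\rho^f$ equal $\beta-t_aq_a$. Consequently
$$S_a(\tau)=t_a\int d_a\,(\pi_\tau-\rho^f_\tau)\ud X.$$
For fixed $\tau$, take $s_a=-\operatorname{sgn}S_a(\tau)$ and $\phi=\sum s_at_ad_a$. The entropy inequality
\begin{equation}\label{equ:entropy}
\lambda\int\phi\,\rho\leq H(\rho|\pi)+\log\int e^{\lambda\phi}\pi
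\end{equation}
and \eqref{equ:laplace} show that
$$\sum_a|S_a(\tau)|=\int\phi\,(\rho^f_\tau-\pi_\tau)\ud X\leq\frac1\lambda H(\rho^f_\tau|\pi_\tau)+nN\lambda.$$
Together with \eqref{equ:knothe}, this proves
\begin{equation}\label{equ:G}
\mathcal G(f)-\mathcal G(g)\leq L\Big(\frac{\mathcal H(f)}\lambda+nN\lambda\Big).
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{equ:chain}, \eqref{equ:H} and \eqref{equ:G}, inequality \eqref{equ:key} holds with $\eta_N$ in place of $\eta$. Let $N\to\infty$.

For \eqref{equ:keysym}, take $\phi(X)=\sum_i(\zeta(x_i)-\zeta(Ax_i))$. This function is $2\sqrt N$-Lipschitz, and its $\pi_\tau$-mean is zero by invariance. Since $\pi_\tau e^{\kappa|X|^2/2}$ is log-concave, the Gaussian concentration inequality (see \cite{BoL}) gives $\log\int e^{\lambda\phi}\pi_\tau\leq2\lambda^2N/\kappa$. Apply \eqref{equ:entropy} to $\rho^f_\tau$ and $\pi_\tau$, integrate against $\bar\rho^f$, and use \eqref{equ:H}. Dividing by $\lambda N$ and letting $N\to\infty$ gives \eqref{equ:keysym}.
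\end{proof}

\begin{lemma}\label{lem:min}
Let $\gamma>0$ and let $f$ be an admissible solution of \eqref{equ:mf}. Then $\F(f)\leq\F(g)$ for every admissible $g$. If $Ke^{\kappa|x|^2/2}$ is log-concave for some $\kappa>0$, then $f$ is also $G$-invariant.
\end{lemma}
\begin{proof}
Let $f_R$ and $g_R$ be the normalized restrictions of $f$ and $g$ to $\overline{B_R}$. We apply Lemma \ref{lem:key} to them, with the weight $K\mathbf 1_{\overline{B_R}}$ and
$$\Phi=\gamma U_f+\mathrm{const},\qquad\ve=e^{-R},\qquad\lambda=R^{-2}.$$
For large $R$ we have $L\leq2R$ and $\|f-f_R\|_{L^1}+\|f-f_R\|_{L^\infty}\leq Ce^{-cR}$. Moreover,
$$|\nabla k_\ve|\leq\frac2{|x|},\qquad|\nabla k-\nabla k_\ve|=\frac{2\ve}{|x|(\ve+|x|^2)}\leq\frac{2\ve^{1/4}}{|x|^{3/2}}.$$
Both bounds are locally integrable because $n\geq2$. It follows that
$$\eta\leq\gamma\|\nabla k*f-\nabla k_\ve*f_R\|_{L^\infty}\leq Ce^{-cR}.$$
Hence the right sides of \eqref{equ:key} and \eqref{equ:keysym} tend to zero as $R\to\infty$. Since $|k_\ve|\leq|k|+\log2$, dominated convergence gives $\F_\ve(f_R)\to\F(f)$ and $\F_\ve(g_R)\to\F(g)$. This proves the first assertion. In the second case we obtain $\int(\zeta-\zeta\circ A)f\leq0$ for all $1$-Lipschitz $\zeta$ and all $A\in G$. Replacing $\zeta$ by $-\zeta$ shows that $f$ is $G$-invariant.
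\end{proof}

\section{Proof of Theorems}
We first recall the variational formulation on the sphere. Fix $0<\gamma<n$ and identify $\mr^n\cup\{\infty\}$ with $\ms^n$ by stereographic projection. The normalized volume is $\mathrm d\sigma=b\ud x$ with $b=c_n(1+|x|^2)^{-n}$. If $\xi,\xi'\in\ms^n$ correspond to $x,y$, then
\begin{equation}\label{equ:chord}
|\xi-\xi'|^2=\frac{4|x-y|^2}{(1+|x|^2)(1+|y|^2)}.
\end{equation}
Let $P$ be the operator with eigenvalue $l(l+1)\cdots(l+n-1)$ on spherical harmonics of degree $l$. On functions of mean zero, $(n-1)!\,P^{-1}$ has the kernel $-\log|\xi-\xi'|^2$ with respect to $\sigma$. We work in the Hilbert space
$$\mathbb H=\Big\{v\in H^{n/2}(\ms^n):\int v\ud\sigma=0\Big\},\qquad\|v\|^2=\frac1{\gamma(n-1)!}\int vPv\ud\sigma.$$
Beckner's inequality \cite{Be} states that $\log\int e^v\ud\sigma\leq\frac\gamma{2n}\|v\|^2$ on $\mathbb H$.

Put $m=K(1+|x|^2)^{n-\gamma}$. In the following discussion we only use that $m$ is bounded, non-negative and not almost everywhere zero. The functional
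$$J(v)=\frac12\|v\|^2-\log\int me^v\ud\sigma$$
satisfies
\begin{equation}\label{equ:coercive}
J(v)\geq\frac12\Big(1-\frac\gamma n\Big)\|v\|^2-\log\sup m.
\end{equation}
The map $v\mapsto e^v$ is compact from $\mathbb H$ to every $L^q$, $q<\infty$. So $J$ satisfies the Palais--Smale condition, and each minimizing sequence has a convergent subsequence. In particular, $J$ attains its minimum.

For a probability density $g$ on $\mr^n$ with $g/b$ bounded, define $v_g\in\mathbb H$ by $\langle v_g,w\rangle=\int wg\ud x$ for $w\in\mathbb H$. By \eqref{equ:chord}, we have $v_g=-\gamma U_g+\gamma\log(1+|x|^2)+\mathrm{const}$ and
\begin{gather}
\|v_g-v_f\|^2=-\gamma\iint k(x-y)(g-f)(x)(g-f)(y)\ud x\ud y,\label{equ:negdef}\\
\F(g)=\int g\log\frac g{mb}\ud x-\frac12\|v_g\|^2+C_0,\notag
\end{gather}
where $C_0$ depends only on $n$ and $\gamma$. Jensen's inequality then gives
\begin{equation}\label{equ:dual}
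J(v_g)\leq\F(g)-C_0,\quad\text{with equality if and only if $g$ solves \eqref{equ:mf}}.
\end{equation}
A critical point $v$ of $J$ is bounded, because $me^v$ and the kernel of $P^{-1}$ are in $L^2$. It equals $v_f$ for the density $f$ proportional to $me^vb$, and this $f$ solves \eqref{equ:mf}. Under $\mathbf{(LC)}$, the map $f\mapsto v_f$ is therefore a bijection from the admissible solutions of \eqref{equ:mf} onto the critical points of $J$.

\medskip
{\bf Proof of Theorem \ref{thm:general}:}
\begin{proof}
Since $K\geq0$, every normal solution has $\alpha>0$, and Lemma \ref{lem:reduction} shows that $\alpha<2$. Fix $\alpha\in(0,2)$ and put $\gamma=n\alpha/2$. By Lemma \ref{lem:min} and \eqref{equ:dual}, all critical points of $J$ have the same value. So the set $\M$ of critical points is the set of global minimizers, and it is non-empty and compact. We must show that $\M$ is a single point.

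We first do this when $K$ is one of the weights \eqref{equ:Kj}. Let $f$ and $g$ be two admissible solutions of \eqref{equ:mf}, so that $\F(f)=\F(g)$. By Lemma \ref{lem:min}, $f$ is $G$-invariant. By \eqref{equ:mf}, $\nabla f$ is bounded and integrable, so $\nabla^2U_f=\nabla k*\nabla f$ is bounded. Since $K$ is uniformly log-concave, the weight $K'=Ke^{\delta U_f}$ satisfies $\mathbf{(LC)}$ for small $\delta>0$. The same density $f$ solves \eqref{equ:mf} with $(K',\gamma+\delta)$ in place of $(K,\gamma)$, and $f,g$ are admissible for $K'$. Let $\F'$ be the corresponding functional. Lemma \ref{lem:min} and \eqref{equ:negdef} give
$$0\leq\F'(g)-\F'(f)=\F(g)-\F(f)-\frac\delta{2\gamma}\|v_g-v_f\|^2=-\frac\delta{2\gamma}\|v_g-v_f\|^2.$$
Hence $g=f$.

Now let $K$ be any function satisfying $\mathbf{(LC)}$. By Lemma \ref{lem:analytic}, $\M$ is homeomorphic to a compact real analytic subset of an open ball in a Euclidean space. Such a set is a finite polyhedron \cite{Lo}. Consequently $\M$ is a retract of some neighborhood $\mathcal U$ in $\mathbb H$. Since minimizing sequences subconverge, there is $\delta>0$ with $\{J\leq\min J+2\delta\}\subset\mathcal U$.

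Let $J_j$ be the functional of the weight $K_j$ in \eqref{equ:Kj}. The corresponding functions $m_j$ are uniformly bounded and converge to $m$ in $L^2(\sigma)$. So \eqref{equ:coercive} holds uniformly in $j$, and $J_j\to J$ uniformly on bounded sets. For large $j$ we therefore have
$$\M\subset\{J_j\leq\min J+\delta\}\subset\mathcal U.$$
By the first case, $J_j$ has only one critical point. The second deformation lemma \cite[Chapter I, Theorem 3.2]{Ch} shows that the middle set is contractible. As a retract of this set, $\M$ is contractible too. On the other hand, by the theorem of Borel and Haefliger \cite{BH}, a compact real analytic set of dimension $d$ has non-zero homology in degree $d$ with coefficients in $\mathbb Z/2$. Thus $\M$ has dimension zero and is connected, so it is one point.

By Lemma \ref{lem:reduction}, there is exactly one normal solution $u$. It is $G$-invariant because $u\circ A$ is also a solution for each $A\in G$. Finally, let $\M=\{v\}$ and $w\in C_c^\infty(\mr^n)$. We have
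$$\int wPw\ud\sigma=\frac1{|\ms^n|}\int_{\mr^n}|(-\Delta)^{n/4}w|^2\ud x,$$
and expanding the inequality $J(v+nw-n\int w\ud\sigma)\geq J(v)$ gives \eqref{equ:onofri}.
\end{proof}

{\bf Proof of Theorem \ref{thm:plane} and Corollary \ref{cor:constant}:}
\begin{proof}
In the setting of Theorem \ref{thm:plane}, a normal solution is smooth by elliptic regularity. It is bounded above because $u=-\frac\alpha2\log(1+|x|^2)+O(1)$. Conversely, let $u\leq C$ be a smooth solution. Then $Ke^{2u}$ is bounded and decays exponentially, so the integral $\tilde u$ in \eqref{equ:normal} is $O(\log(2+|x|))$. The harmonic function $u-\tilde u$ is bounded above by $C\log(2+|x|)$, hence constant. So $u$ is normal, and Theorem \ref{thm:general} applies with $\Lambda=2\pi\alpha$.

For the corollary, $u$ solves \eqref{equ:constant} with polynomial part $p$ if and only if $u-p$ is a normal solution of \eqref{equ:main} with $K=(n-1)!\,e^{np}$ and $\alpha=2V/|\ms^n|$. After a translation, this $K$ satisfies $\mathbf{(LC)}$.
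\end{proof}

{\bf Proof of Theorem \ref{thm:example}:}
\begin{proof}
Let $\gamma=n\alpha/2<n/2$ and $b_s(x)=e^{-ns}b(e^{-s}x)$. By \eqref{equ:chord}, $U_{b_s}=\log(e^{2s}+|x|^2)+\mathrm{const}$. For $\ell\geq1$ put
$$f=\frac1\ell\int_0^\ell b_s\ud s,\qquad g=\frac2\ell\int_0^{\ell/2}b_s\ud s,\qquad K=fe^{\gamma U_f}.$$
Then $K$ is smooth, positive and radial, and it is comparable to $(1+|x|^2)^{\gamma-n}$. So $K$ is integrable and $m$ is bounded. By construction $f$ solves \eqref{equ:mf}.

We check that $K$ is decreasing. With $z_s=|x|^2/(e^{2s}+|x|^2)\leq z_0$, we have
$$x\cdot\nabla\log K=-2n\frac{\int_0^\ell z_sb_s\ud s}{\int_0^\ell b_s\ud s}+\frac{2\gamma}\ell\int_0^\ell z_s\ud s.$$
Fix $x\neq0$, and let $s_*$ be the point of $[0,\ell]$ nearest to $\log|x|$. As a function of $s$, $b_s(x)$ is proportional to $\cosh^{-n}(s-\log|x|)$. So a fraction at least $c(n)>0$ of $\int_0^\ell b_s\ud s$ comes from $|s-s_*|\leq1$. There $z_s\geq e^{-2}z_{s_*}\geq\frac12e^{-2}z_0$. Hence $x\cdot\nabla K\leq0$ if $\gamma$ is smaller than a constant depending only on $n$.

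Next, $\iint k(x-y)b_s(x)b_{s'}(y)\ud x\ud y=2\max\{s,s'\}+O(1)$ uniformly in $s,s'$. Using this and $g\leq2f$, we compute
\begin{align*}
\F(g)-\F(f)&=\int g\log\frac gf\ud x+\frac\gamma2\iint k(x-y)(g-f)(x)(g-f)(y)\ud x\ud y\\
&\leq\log2-\frac{\gamma\ell}{12}+O(1).
\end{align*}
This is negative for large $\ell$. By \eqref{equ:dual}, the critical point $v_f$ is then not a minimizer of $J$. A minimizer gives a second solution of \eqref{equ:mf}, and hence a second normal solution with the same $\alpha$.
\end{proof}

\appendix
\section{Appendix}
\begin{lemma}\label{lem:analytic}
Let $K$ satisfy $\mathbf{(LC)}$ and let $0<\gamma<n$. The critical set $\M$ of $J$ is homeomorphic to a compact real analytic subset of an open ball in a finite-dimensional space.
\end{lemma}
\begin{proof}
The critical points of $J$ are the fixed points of
$$\T(v)=\gamma(n-1)!\,P^{-1}\Big(\frac{me^v}{\int me^v\ud\sigma}-1\Big).$$
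Beckner's inequality implies $\|v\|_{L^q}\leq C\sqrt q\,\|v\|$ for $q\geq2$. So the exponential series defines a real analytic map from $\mathbb H$ to $L^2$, which is bounded together with its derivative on bounded sets. By Jensen's inequality, $\int me^v\ud\sigma$ is bounded away from zero on bounded sets. Hence $\T$ is real analytic from $\mathbb H$ to $H^n(\ms^n)$, and $\T$ and $D\T$ are bounded on bounded sets.

We saw at the beginning of the proof of Theorem \ref{thm:general} that $\M$ is compact. Choose $r$ with $\M\subset\{\|v\|<r\}$. Let $\Pi$ be the orthogonal projection of $\mathbb H$ onto the spherical harmonics of degree at most $D$. For large $D$, the bounds in $H^n(\ms^n)$ give
$$\|(I-\Pi)\T(v)\|\leq r,\qquad\|(I-\Pi)D\T(v)\|\leq\frac12\qquad\text{for }\|v\|\leq2r.$$
By the contraction principle, for each $y\in\Pi\mathbb H$ with $\|y\|<r$ there is a unique $z(y)\in(I-\Pi)\mathbb H$ with $\|z(y)\|\leq r$ and $z(y)=(I-\Pi)\T(y+z(y))$. By the implicit function theorem, $z(y)$ is real analytic in $y$. Thus $\Pi$ maps $\M$ homeomorphically onto the analytic set
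$$\{y\in\Pi\mathbb H:\ \|y\|<r,\ y=\Pi\T(y+z(y))\}.\qedhere$$
\end{proof}

\end{document}
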